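\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\om}{\omega}
\newcommand{\ddc}{dd^c}
\newcommand{\EnK}{\mathrm{E}_{\mathrm{nK}}}
\newcommand{\PSHan}{\mathrm{PSH}^{\mathrm{an}}}
\newcommand{\JNA}{\mathrm{J}^{\mathrm{NA}}}
\newcommand{\MNA}{\mathrm{M}^{\mathrm{NA}}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Vol}{Vol}
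\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[A short proof of the transcendental YTD correspondence]{A short proof of the transcendental Yau-Tian-Donaldson correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Trusiani's theorem that a K\"ahler class contains a unique cscK metric if and only if it is uniformly $K$-stable. As in the original proof, the main task is to construct Special K\"ahler Fujita Approximations of a big class. We obtain them by saturating an ordinary Fujita Approximation under differentiation. Kiselman's minimum principle shows that this costs no positivity, and a comparison of two volume forms bounds the resulting discrepancies.
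\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the uniform Yau-Tian-Donaldson correspondence for arbitrary K\"ahler classes, which is due to Trusiani.

\begin{mainthm}[{\cite[Thm.~A]{Tru26b}}]\label{thmA}
For a K\"ahler class $\alpha$ on a compact K\"ahler manifold $X$, the two conditions below are equivalent:
\begin{itemize}
\item[i)] $\alpha$ contains exactly one K\"ahler metric of constant scalar curvature (cscK);
\item[ii)] $(X,\alpha)$ is uniformly $K$-stable.
\end{itemize}
\end{mainthm}

The implication $(i)\Rightarrow(ii)$ goes back to Dervan-Ross \cite{DR17} and Sj\"ostr\"om Dyrefelt \cite{Sjo18}. In the other direction, building on \cite{CC21,Li22}, Mesquita-Piccione and Witt Nystr\"om \cite{MPWN25} obtained $(i)$ from the stability inequality for all \emph{big} test configurations. Condition $(ii)$ provides this inequality only for the \emph{K\"ahler} ones. The contribution of \cite{Tru26b} is to close this gap, and it is this step that we simplify.

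\subsection*{Special Fujita Approximations}
The gap is closed by the following approximation theorem.

\begin{mainthm}[{cf.\ \cite[Thm.~B]{Tru26b}}]\label{thmB}
Let $X$ be a compact K\"ahler manifold of dimension $n$ and let $\alpha\in H^{1,1}(X,\R)$ be big. One can find compositions of blow-ups with smooth centers $p_k:Y_k\to X$, K\"ahler classes $\beta_k$ and effective $\Q$-divisors $E_k$ on $Y_k$ such that
\begin{itemize}
\item[i)] $p_k^*\alpha=\beta_k+\{E_k\}$;
\item[ii)] $p_{k*}(\beta_k^q)\to\langle\alpha^q\rangle$ for $q=0,\dots,n$, and in particular $\beta_k^n\to\Vol(\alpha)$;
\item[iii)] $\beta_k^{n-1}\cdot K_{Y_k}\to\langle\alpha^{n-1}\rangle\cdot K_X$.
\end{itemize}
The centers and the divisors $E_k$ lie over the non-K\"ahler locus of $\alpha$. If a connected complex Lie group $G$ acts holomorphically on $X$, the centers can be taken $G$-invariant.
\end{mainthm}

Without $(iii)$, this is the classical Fujita Approximation \cite{Fuj94,Bou02,BDPP13}. Approximations that also satisfy $(iii)$ are called \emph{Special}. For line bundles their existence was conjectured by Li \cite{Li21} and proved in \cite{Tru26a}.

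\subsection*{On the proofs}
After a modification we can write $\alpha=\{\om\}+\{E\}$, where $\om$ is a K\"ahler form and $E$ is an effective $\Q$-divisor with $\langle\alpha^{n-1}\rangle\cdot E=0$. As in \cite{Tru26a,Tru26b}, it is then enough to find approximations with
\begin{equation}\label{eq:goal}
\beta_k^{n-1}\cdot K_{Y_k/X}\le C\,\beta_k^{n-1}\cdot p_k^*E
\end{equation}
for a constant $C$ independent of $k$.

Fix a large integer $N$ and let $s$ be a local equation of $NE$. Take \emph{any} positive current in $\alpha$ with a potential of the form $u=\frac1m\log|\fa|+O(1)$, where $\fa$ is an ideal sheaf. We saturate $\fa$ under the operators $s\,\partial/\partial z_l$, giving degree $m$ to $\fa$ and degree $N$ to each operator. This leads to the singularity type
\begin{equation}\label{eq:intro1}
\max_{j}\ \frac{1}{m+jN}\log|s^jD^j\fa|,
\end{equation}
where $D^j\fa$ is generated by the derivatives of order at most $j$. By the Leibniz rule, the ideal $\fb$ that describes \eqref{eq:intro1} satisfies $|s|\,|D\fb|\lesssim|\fb|$. This inequality gives \eqref{eq:goal} with $C=nN$ (Proposition \ref{prop:disc}).

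It remains to see that \eqref{eq:intro1} is again the singularity type of a positive current in $\alpha$. The main observation is that, up to a bounded term, \eqref{eq:intro1} equals
\begin{equation}\label{eq:intro2}
\inf_{0<r<1}\max\Big\{\sup_{\B(x,r)}u,\ \frac1N\log\frac{|s(x)|}{r}\Big\}.
\end{equation}
In each chart, Kiselman's minimum principle applies to \eqref{eq:intro2}. A change of chart distorts $r$ by a bounded factor, so it changes \eqref{eq:intro2} by $O(1/N)$ uniformly in $u$. The positivity of $\om$ absorbs this error, and the local functions glue (Proposition \ref{prop:sat}).

\subsection*{Relation with earlier work}
The proof in \cite{Tru26b} has three technical ingredients:
\begin{itemize}
\item the bound of \cite[Prop.~3.1]{Tru26a} for the discrepancies of a normalized blow-up in terms of multiplier ideals;
\item a uniform version of Popovici's effective regularization theorem \cite{Pop04}, applied twice to compare a multiplier ideal with its own multiplier ideal;
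\item Monge-Amp\`ere equations with prescribed singularities and the metric on singularity types, which give the convergence of mixed intersection numbers.
\end{itemize}
We use none of them. The first two are replaced by Propositions \ref{prop:disc} and \ref{prop:sat}, which rest on calculus in charts and the minimum principle. The third is replaced by monotonicity. Regularization of currents enters only in the qualitative form that ordinary Fujita Approximations already require.

Like \cite{Tru26b}, we quote the existence theorem of \cite{MPWN25} and the orthogonality theorem of \cite{Tos26}. Their analogues for line bundles \cite{Li22,BDPP13,BFJ09} were available when Li made his conjecture. The reduction to \eqref{eq:goal}, the perturbation from nef to K\"ahler classes and the deduction of Theorem \ref{thmA} follow \cite{Li21,Tru26a,Tru26b}, and we include their proofs.

The idea of controlling discrepancies by derivatives is already in \cite[Prop.~3.1]{Tru26a}. That result is proved with Jacobian ideals, and it has a second, algebraic proof in Boucksom's appendix to the same paper. Proposition \ref{prop:disc} is an elementary variant of it.

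The new step is Proposition \ref{prop:sat}, whose tools are classical. Formula \eqref{eq:intro2} is modeled on Kiselman's attenuation of singularities \cite{Kis94}, used on compact manifolds in \cite{Dem94,BD12}. The gluing by maxima is of the kind found in \cite{Dem92,BK07}. Saturation under derivatives is a standard device in resolution of singularities \cite[Ch.~3]{Kol07}.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:fujita} produces ordinary Fujita Approximations with invariant ideals. Theorems \ref{thmB} and \ref{thmA} are proved in Sections \ref{sec:special} and \ref{sec:ytd} respectively.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$, and $\theta$ is a smooth closed real $(1,1)$-form with class $\alpha$. We normalize $\ddc=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$ and write $\theta_u=\theta+\ddc u$. The symbols $\lesssim$, $\asymp$ and $O(1)$ are meant locally. Their implicit constants may depend on all the functions and ideals under consideration.

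\subsection{Ideals and their derivatives}
An \emph{ideal} is a non-zero coherent ideal sheaf $\fa\subset\cO_X$, and $V(\fa)$ is its zero set. We put $|\fa|=\max_h|f_h|$ for local generators $f_h$. This is well defined up to $\asymp$.

The partial derivatives of the $f_h$ of order $0,1,\dots,j$ generate an ideal $D^j\fa$, which depends neither on the generators nor on the coordinates. Writing $D=D^1$, we have
$$
\fa\subset D\fa,\qquad D(D^j\fa)=D^{j+1}\fa,\qquad D(\fa^l)\subset\fa^{l-1}D\fa .
$$
Since $X$ is compact, $D^J\fa=\cO_X$ for $J$ large.

Every ideal has a \emph{principalization} \cite{BM97,Wlo09}. This is a composition $p:Y\to X$ of blow-ups with smooth centers lying over $V(\fa)$, such that $\fa\cdot\cO_Y=\cO_Y(-B)$ for an effective divisor $B$. We always use the canonical one, whose centers are invariant under any group of automorphisms preserving $\fa$. For each K\"ahler class $\kappa$ on $X$, there is an effective $p$-exceptional $\Q$-divisor $\Gamma$ such that $p^*\kappa-\{\Gamma\}$ is K\"ahler.

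\subsection{Analytic singularities}\label{ssec:an}
A $\theta$-psh function $u$ has \emph{type} $(\fa,1/m)$, where $m$ is a positive integer, if $u=\frac1m\log|\fa|+O(1)$. We denote the set of all such functions by $\PSHan(X,\theta)$.

On the principalization of $\fa$, the current $p^*\theta_u-\frac1m[B]$ is positive and has bounded potentials. Its class $\beta=p^*\alpha-\frac1m\{B\}$ is therefore nef \cite{Dem92}. We call $\beta$ the \emph{nef part} of $u$.

We use Demailly's regularization theorem in the following form.

\begin{thm}[{\cite{Dem92}, \cite[Thm.~3.2]{DP04}}]\label{thm:dem}
If $\varphi$ is $\theta$-psh and $\theta_\varphi$ is a K\"ahler current, there is $u\in\PSHan(X,\theta)$ such that $u\ge\varphi$ and $\theta_u$ is a K\"ahler current.
\end{thm}

\subsection{Positive products}
The facts in this subsection come from \cite[Sec.~1]{BEGZ10}. The non-pluripolar product $\langle T_1\wedge\dots\wedge T_q\rangle$ of closed positive $(1,1)$-currents is closed, positive and multilinear. If $u\in\PSHan(X,\theta)$ has nef part $\beta$, then
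\begin{equation}\label{eq:push}
\{\langle\theta_u^q\rangle\}=p_*(\beta^q).
\end{equation}
If $u\le v+O(1)$ are $\theta$-psh and locally bounded outside a proper analytic subset, then
\begin{equation}\label{eq:mono}
\{\langle\theta_u^q\rangle\}\le\{\langle\theta_v^q\rangle\},
\end{equation}
in the sense that the difference contains a closed positive current \cite[Thm.~1.16]{BEGZ10}.

For $\alpha$ big, let $V_\theta$ be the largest non-positive $\theta$-psh function. One sets $\langle\alpha^q\rangle=\{\langle\theta_{V_\theta}^q\rangle\}$ and $\Vol(\alpha)=\langle\alpha^n\rangle$. The class $\langle\alpha^q\rangle$ depends continuously on the big class $\alpha$, and it equals $\alpha^q$ when $\alpha$ is also nef. For a modification $\mu$ between compact K\"ahler manifolds we have $\mu_*\langle(\mu^*\alpha)^q\rangle=\langle\alpha^q\rangle$.

\subsection{Non-K\"ahler locus and orthogonality}\label{ssec:nk}
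Let $\alpha$ be big. Its \emph{non-K\"ahler locus} $\EnK(\alpha)$ is the intersection of the sets $\{u=-\infty\}$, over all $u\in\PSHan(X,\theta)$ for which $\theta_u$ is a K\"ahler current. A single such $u$ realizes the intersection \cite[Thm.~3.17]{Bou04}. For a modification $\mu$ as above, \cite[Prop.~2.5]{Tos18} gives
\begin{equation}\label{eq:nk}
\EnK(\mu^*\alpha)=\mu^{-1}(\EnK(\alpha))\cup\Exc(\mu).
\end{equation}

\begin{thm}[{\cite[Cor.~1.3]{Tos26}}]\label{thm:orth}
If $\alpha$ is big, then $\langle\alpha^{n-1}\rangle\cdot F=0$ for every prime divisor $F\subset\EnK(\alpha)$.
\end{thm}

\subsection{The minimum principle}
We need the following case of Kiselman's theorem.

\begin{thm}[{\cite{Kis78}}]\label{thm:kis}
Let $U\subset\C^n$ be a ball, and let $\Phi(x,\zeta)$ be a psh function on $U\times\{\zeta\in\C:\operatorname{Re}\zeta<0\}$ that does not depend on $\operatorname{Im}\zeta$. Then $\inf_\zeta\Phi(\cdot,\zeta)$ is psh on $U$, or identically $-\infty$.
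\end{thm}

\subsection{$K$-stability}\label{ssec:K}
Let $\alpha$ be K\"ahler. A \emph{test configuration} $(\cX,\cB)$ for $(X,\alpha)$ is given by
\begin{itemize}
\item a compact K\"ahler manifold $\cX$ with a $\C^*$-action;
\item an equivariant modification $\pi:\cX\to X\times\P^1$ that is an isomorphism away from the fiber $\cX_0$ over $0\in\P^1$;
\item a class $\cB=\cA+\{\cD\}$, where $\cA$ is the pull-back of $\alpha$ and $\cD$ is an effective $\R$-divisor which is \emph{vertical}, i.e.\ supported in $\cX_0$.
\end{itemize}
It is called K\"ahler, or big, when $\cB$ is. Put $\overline S=-n\,(K_X\cdot\alpha^{n-1})/\alpha^n$. The invariants of a big test configuration are
\begin{align*}
\DF(\cX,\cB)&=\frac{\overline S}{n+1}\langle\cB^{n+1}\rangle+\langle\cB^n\rangle\cdot K_{\cX/\P^1},\\
\MNA(\cX,\cB)&=\DF(\cX,\cB)-\langle\cB^n\rangle\cdot(\cX_0-\cX_0^{\red}),\\
\JNA(\cX,\cB)&=\cA^n\cdot\langle\cB\rangle-\frac1{n+1}\langle\cB^{n+1}\rangle .
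\end{align*}
When $\cB$ is K\"ahler, adding a positive multiple of $\cX_0$ to $\cD$ keeps it K\"ahler and leaves the three numbers unchanged. In that case the effectivity of $\cD$ is only a normalization.

The pair $(X,\alpha)$ is \emph{uniformly $K$-stable} if, for some $\sigma>0$, all K\"ahler test configurations satisfy $\DF\ge\sigma\JNA$. Using $\MNA$ instead of $\DF$ gives the same notion, by Lemma \ref{lem:base} and the inequality $\MNA\le\DF$.

\begin{thm}\label{thm:known}
Let $\alpha$ be a K\"ahler class on $X$.
\begin{itemize}
\item[a)] If $\alpha$ contains a unique cscK metric, then $(X,\alpha)$ is uniformly $K$-stable \cite[Thm.~1.1]{DR17}, \cite[Cor.~5.5]{Sjo18}.
\item[b)] If there is $\sigma>0$ such that $\MNA\ge\sigma\JNA$ for all big test configurations, then $\alpha$ contains a unique cscK metric \cite[Thm.~A]{MPWN25}.\footnote{We follow \cite{Tru26b} in taking $\cD$ effective. In \cite{MPWN25}, big test configurations are used with the normalization $\cD\ge\cX_0$; see Theorem 9.1.1 there.}
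\end{itemize}
\end{thm}

\section{Invariant Fujita Approximations}\label{sec:fujita}

In this section and the next, $\alpha=\{\theta\}$ is big, and $G$ is a connected complex Lie group, possibly trivial, acting holomorphically on $X$.

\begin{lem}\label{lem:inv}
Every $u\in\PSHan(X,\theta)$ lies below some $u'\in\PSHan(X,\theta)$ whose ideal is $G$-invariant. If $\theta_u$ is a K\"ahler current, $\theta_{u'}$ can be taken to be one too.
\end{lem}

\begin{proof}
Let $u$ have type $(\fa,1/m)$. Since $G$ is connected, for each $g\in G$ we can write $g^*\theta=\theta+\ddc h_g$ with $h_g$ smooth and $h_{\mathrm{id}}=0$. The function $u\circ g+h_g$ is a potential of $g^*\theta_u$, and it has type $(g^*\fa,1/m)$. By the strong Noetherian property, the invariant ideal $\sum_{g\in G}g^*\fa$ equals the sum over a finite set $S\subset G$ containing the identity. Take $u'=\max_{g\in S}(u\circ g+h_g)$.
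\end{proof}

The next lemma provides a Fujita Approximation whose singularities we are free to decrease.

\begin{lem}\label{lem:fuj}
There are $u_k\in\PSHan(X,\theta)$ with $G$-invariant ideals and the following property. If $v_k\in\PSHan(X,\theta)$ and $v_k\ge u_k$ for all $k$, then $\{\langle\theta_{v_k}^q\rangle\}\to\langle\alpha^q\rangle$ for $q=0,\dots,n$.
\end{lem}

\begin{proof}
Fix $\varphi\in\PSHan(X,\theta)$ such that $\theta_\varphi$ is a K\"ahler current. Theorem \ref{thm:dem} and Lemma \ref{lem:inv} give $u_k\in\PSHan(X,\theta)$ with invariant ideal and $u_k\ge(1-\frac1k)V_\theta+\frac1k\varphi$. If $v_k\ge u_k$, then \eqref{eq:mono} and multilinearity yield
$$
\big(1-\tfrac1k\big)^q\langle\alpha^q\rangle\le\{\langle\theta_{v_k}^q\rangle\}\le\langle\alpha^q\rangle .
$$
Thus $\langle\alpha^q\rangle-\{\langle\theta_{v_k}^q\rangle\}$ contains a positive current of mass $O(1/k)$, and so it tends to zero.
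\end{proof}

\section{Construction of Special K\"ahler Fujita Approximations}\label{sec:special}

We first show that a bound on the derivatives of an ideal gives a bound on discrepancies.

\begin{prop}\label{prop:disc}
Let $Q$ be an effective divisor on $X$ with local equation $s$. Let $v\in\PSHan(X,\theta)$ have type $(\fb,1/M)$, where
\begin{equation}\label{eq:stable}
V(\fb)\subset\Supp Q\qquad\text{and}\qquad|s|\,|D\fb|\lesssim|\fb| .
\end{equation}
Then, on the principalization $p:Y\to X$ of $\fb$, the nef part $\beta$ of $v$ satisfies
$$
\beta^{n-1}\cdot K_{Y/X}\le n\,\beta^{n-1}\cdot p^*Q .
$$
\end{prop}

\begin{proof}
Fix a K\"ahler form $\om$ on $X$. Choose a finite partition of unity $(\chi_i)$ and generators $(f_{ih})_h$ of $\fb$ near $\Supp\chi_i$. The smooth function $H=\sum_{i,h}\chi_i|f_{ih}|^2$ satisfies
$$
H\asymp|\fb|^2,\qquad|\partial H|\lesssim|\fb|\,|D\fb|,\qquad|\partial\bar\partial H|\lesssim|D\fb|^2 .
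$$
The last bound holds because $\partial\bar\partial|f|^2=df\wedge d\bar f$ involves only first derivatives of a holomorphic function $f$. By \eqref{eq:stable}, the form $\xi=\theta+\frac1{2M}\ddc\log H$ on $X\setminus\Supp Q$ therefore satisfies $|\xi|_\om\lesssim|s|^{-2}$. Hence
\begin{equation}\label{eq:forms}
\big|\xi^{n-1}\wedge\sqrt{-1}\,ds\wedge d\bar s\big|\lesssim|s|^{-2(n-1)}\,\om^n .
\end{equation}
Locally on $Y$, the function $H\circ p$ is $|b|^2$ times a smooth positive function, where $b$ generates $\fb\cdot\cO_Y$. By the Poincar\'e-Lelong formula, $p^*\xi$ extends to a smooth closed form $\eta$ in the class $\beta$.

Let $F$ be a component of $K_{Y/X}$ with $\beta^{n-1}\cdot F\neq0$. Put $a=\ord_FK_{Y/X}$ and $e=\ord_Fp^*Q$. We have $e\ge1$ because $p(F)\subset V(\fb)$. Since $\int_F\eta^{n-1}\ne0$, the restriction of $\eta^{n-1}$ to $F$ is non-zero at some smooth point $y\in F$ that lies on no other component of $p^*Q$.

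Choose coordinates centered at $y$ in which $F=\{y_1=0\}$ and $s\circ p=y_1^e$. The form $\eta^{n-1}\wedge dy_1\wedge d\bar y_1$ does not vanish at $y$, and the Jacobian of $p$ is $y_1^a$ times a unit. Pulling back \eqref{eq:forms} gives, near $y$,
$$
|y_1|^{2(e-1)}\lesssim|y_1|^{2a-2(n-1)e}.
$$
Therefore $a\le ne-1$. The remaining components of $K_{Y/X}$ do not contribute to $\beta^{n-1}\cdot K_{Y/X}$, and $\beta^{n-1}$ is non-negative on every prime divisor because $\beta$ is nef. Summing over $F$ proves the claim.
\end{proof}

We now show that \eqref{eq:stable} can always be achieved by decreasing singularities, with a divisor $Q$ fixed in advance.

\begin{prop}\label{prop:sat}
Suppose that $\alpha=\{\om\}+\{E\}$ for a K\"ahler form $\om$ and an effective $\Q$-divisor $E$. There is an integer $N\ge1$, with $NE$ integral, that has the following property. For every $u\in\PSHan(X,\theta)$, of type $(\fa,1/m)$ say, there is $v\in\PSHan(X,\theta)$ of type $(\fb,1/M)$ such that $v\ge u$ and \eqref{eq:stable} holds with $Q=NE$. If $\fa$ and $E$ are $G$-invariant, so is $\fb$.
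\end{prop}

\begin{proof}
\textbf{Step 1: Choice of $N$.}
Take finitely many charts $z_i$, each onto the ball of radius $4$ in $\C^n$, such that the sets $\{|z_i|<1\}$ cover $X$. Write $\theta=\ddc\rho_i$ in the $i$-th chart, and put $U_i=\{|z_i|<2\}$. For $x\in U_i$ and $0<r<1$, let $\B_i(x,r)=\{|z_i-z_i(x)|\le r\}$.

By compactness, there are constants $L>0$ and $A\ge3$ such that each $\rho_i$ is $L$-Lipschitz in the coordinate $z_i$ on $\{|z_i|\le3\}$, and
\begin{equation}\label{eq:balls}
\B_i(x,r/A)\subset\B_l(x,r)\qquad\text{for all }x\in U_i\cap U_l\text{ and }0<r<1 .
\end{equation}
Choose $N$ such that $NE$ is integral and
\begin{equation}\label{eq:N}
(\log A)\,\ddc|z_i|^2\le N\om\qquad\text{on }U_i,\text{ for all }i .
\end{equation}
This choice does not involve $u$. Let $\psi$ be a $\theta$-psh function with $\theta_\psi=\om+[E]$. Then $N\psi=\log|s|+O(1)$, where $s$ is a local equation of $NE$.

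\smallskip
\textbf{Step 2: Construction of $v$.}
For $x\in U_i$ and $0<r<1$, define
\begin{align*}
u_i(x,r)&=\sup_{\B_i(x,r)}(u+\rho_i)-\rho_i(x)+2Lr,\\
\psi_i(x,r)&=\psi(x)-\frac1N\big(\log r+|z_i(x)|^2\log A\big),\\
v_i(x)&=\inf_{0<r<1}\max\{u_i(x,r),\psi_i(x,r)\}.
\end{align*}
The Lipschitz bound on $\rho_i$ gives
\begin{equation}\label{eq:sandwich}
\sup_{\B_i(x,r)}u+Lr\ \le\ u_i(x,r)\ \le\ \sup_{\B_i(x,r)}u+3Lr .
\end{equation}
In particular $v_i\ge u$.

Put $r=|e^\zeta|$ with $\operatorname{Re}\zeta<0$. In the chart $z_i$ we have
$$
u_i(x,r)+\rho_i(x)=\sup_{|w|\le1}(u+\rho_i)(x+e^\zeta w)+2L|e^\zeta| .
$$
This is psh in $(x,\zeta)$, since it is a supremum of psh functions and is upper semicontinuous by compactness of $\{|w|\le1\}$. By \eqref{eq:N}, the function $\psi_i(x,r)+\rho_i(x)$ is also psh in $(x,\zeta)$. Theorem \ref{thm:kis} now shows that $v_i$ is $\theta$-psh on $U_i$.

Suppose that $x\in U_i$, $|z_i(x)|^2\ge2$ and $|z_l(x)|<1$. For every $0<r<1$ we then have
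$$
u_i(x,r/A)\le u_l(x,r),\qquad\psi_i(x,r/A)\le\psi_l(x,r).
$$
The first inequality follows from \eqref{eq:balls}, \eqref{eq:sandwich} and $A\ge3$. The second follows from $|z_i(x)|^2-1\ge|z_l(x)|^2$. Hence $v_i(x)\le v_l(x)$.

Define
$$
v(x)=\max\{v_i(x):x\in U_i\}.
$$
By the last inequality, near any point $x_0$ the indices $i$ with $x_0\notin U_i$ can be dropped from this maximum. Thus $v$ is locally a maximum of finitely many $\theta$-psh functions. It is therefore $\theta$-psh on $X$, and $v\ge u$.

\smallskip
\textbf{Step 3: The singularities of $v$.}
Choose $J\ge1$ with $D^J\fa=\cO_X$, and set
$$
\fa_j=\cO_X(-jNE)\cdot D^j\fa,\qquad m_j=m+jN .
$$
We claim that
\begin{equation}\label{eq:type}
v=\max_{0\le j\le J}\frac1{m_j}\log|\fa_j|+O(1).
\end{equation}
It suffices to prove this for each $v_i$, uniformly on $U_i$.

By Cartan's Theorem A, the ideal $\fa$ has finitely many generators $f_h$ near $\{|z_i|\le3\}$. Let $a_j=\log\max_{h,\,|\nu|\le j}|\partial^\nu f_h|$. Then $a_j=\log|D^j\fa|$, and $a_J$ is bounded on $U_i$. Uniformly in $x\in U_i$ and $0<r<1$, we have
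$$
\sup_{\B_i(x,r)}\max_h|f_h|\ \asymp\ \max_{0\le j\le J}r^je^{a_j(x)} .
$$
The lower bound comes from Cauchy's inequalities. The upper bound comes from Taylor's formula, whose remainder $O(r^J)$ is absorbed by the term $j=J$. Writing $t=\log r$ and using \eqref{eq:sandwich}, we get
$$
v_i=\inf_{t<0}\max\Big\{\max_{0\le j\le J}\frac{a_j+jt}{m},\ \psi-\frac tN\Big\}+O(1).
$$

Fix a point outside $\Supp E$ and a real number $\lambda$. The infimum is less than $\lambda$ if and only if some $t$ with $N(\psi-\lambda)<t<0$ satisfies $a_j+jt<m\lambda$ for all $j$. Since $a_j+jt$ is non-decreasing in $t$, this happens if and only if
$$
\psi<\lambda\qquad\text{and}\qquad a_j+jN(\psi-\lambda)<m\lambda\quad\text{for }0\le j\le J .
$$
The infimum is therefore equal to
$$
\max\Big\{\psi,\ \max_{0\le j\le J}\frac{a_j+jN\psi}{m+jN}\Big\}.
$$
The term $j=J$ is at least $\psi-O(1)$, because $a_J$ is bounded and $\psi$ is bounded above. Since $a_j+jN\psi=\log|\fa_j|+O(1)$, this proves \eqref{eq:type} outside $\Supp E$. On $\Supp E$, both sides of \eqref{eq:type} reduce to $a_0/m+O(1)$.

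It follows that $v$ has type $(\fb,1/M)$, where
$$
M=m_0m_1\cdots m_J,\qquad\fb=\sum_{j=0}^J\fa_j^{M/m_j}.
$$
The ideal $\fb$ is $G$-invariant if $\fa$ and $E$ are. Moreover $V(\fb)\subset V(\fa_J)=\Supp E$.

\smallskip
\textbf{Step 4: The derivative bound.}
If $f$ is a local section of $D^j\fa$ and $\partial$ is a coordinate vector field, then
$$
s\,\partial(s^jf)=j(\partial s)\,s^jf+s^{j+1}\partial f .
$$
Thus $s\,D\fa_j\subset\fa_j+\fa_{j+1}$, where $\fa_{J+1}\subset\fa_J$. By \eqref{eq:type} we have $|\fa_j|\lesssim e^{m_jv}$ for $j\le J$. Also $e^{m_{j+1}v}\lesssim e^{m_jv}$, because $v$ is bounded above. Hence $|s|\,|D\fa_j|\lesssim e^{m_jv}$ for all $j\le J$, and
\[
|s|\,|D\fb|\ \lesssim\ \max_{0\le j\le J}|\fa_j|^{M/m_j-1}\,|s|\,|D\fa_j|\ \lesssim\ e^{Mv}\ \asymp\ |\fb| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
\textbf{Step 1: A first modification.}
By subsection \ref{ssec:nk} and Lemma \ref{lem:inv}, there are a K\"ahler form $\om_0$ and a function in $\PSHan(X,\theta-\om_0)$ whose ideal $\fc$ is $G$-invariant and satisfies $V(\fc)=\EnK(\alpha)$. Let $\mu:X'\to X$ be the principalization of $\fc$. Adding the nef part of this function to a K\"ahler class of the form $\mu^*\{\om_0\}-\{\Gamma\}$, we obtain a K\"ahler class $\{\om\}$ with
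$$
\alpha':=\mu^*\alpha=\{\om\}+\{E\}.
$$
Here $E$ is an effective $\Q$-divisor with support $\mu^{-1}(\EnK(\alpha))$. The group $G$ acts on $X'$ and, being connected, preserves each component of $E$. By \eqref{eq:nk}, both $E$ and $K_{X'/X}$ are supported in $\EnK(\alpha')$. Theorem \ref{thm:orth} then gives
\begin{equation}\label{eq:zero}
\langle(\alpha')^{n-1}\rangle\cdot E=\langle(\alpha')^{n-1}\rangle\cdot K_{X'/X}=0 .
\end{equation}

\smallskip
\textbf{Step 2: Nef approximations.}
Let $u_k$ be given by Lemma \ref{lem:fuj} for $(X',\alpha')$, and let $v_k\ge u_k$ be given by Proposition \ref{prop:sat}. Let $\nu_k:Y_k\to X'$ be the principalization of the ideal of $v_k$, let $\gamma_k$ be the nef part of $v_k$, and put $p_k=\mu\circ\nu_k$. The centers of $p_k$ are $G$-invariant and lie over $\EnK(\alpha)$.

By Lemma \ref{lem:fuj} and \eqref{eq:push}, $\nu_{k*}(\gamma_k^q)\to\langle(\alpha')^q\rangle$ for all $q$. Pushing forward by $\mu$ shows that the classes $\gamma_k$ satisfy $(ii)$. Since $N$ does not depend on $k$, Proposition \ref{prop:disc} and \eqref{eq:zero} give
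$$
0\le\gamma_k^{n-1}\cdot K_{Y_k/X}\le\nu_{k*}(\gamma_k^{n-1})\cdot\big(nNE+K_{X'/X}\big)\longrightarrow0 .
$$
As $K_{Y_k}=p_k^*K_X+K_{Y_k/X}$, the classes $\gamma_k$ also satisfy $(iii)$.

\smallskip
\textbf{Step 3: K\"ahler approximations.}
Choose an effective $\nu_k$-exceptional $\Q$-divisor $\Gamma_k$ such that $\kappa_k=\nu_k^*\{\om\}-\{\Gamma_k\}$ is K\"ahler. Both $p_k^*\alpha-\gamma_k$ and $p_k^*\alpha-\kappa_k$ are classes of effective $\Q$-divisors lying over $\EnK(\alpha)$. Hence, for rational $\varepsilon_k\in(0,1)$, the K\"ahler class
$$
\beta_k=(1-\varepsilon_k)\gamma_k+\varepsilon_k\kappa_k
$$
satisfies $(i)$. If $\varepsilon_k$ tends to zero fast enough, $(ii)$ and $(iii)$ still hold.
\end{proof}

\section{Proof of the Yau-Tian-Donaldson correspondence}\label{sec:ytd}

Now let $\alpha$ be K\"ahler. Theorem \ref{thm:known}(b) involves $\MNA$ rather than $\DF$, so we first recall the standard base change argument (cf.\ \cite{BHJ17,DR17,Sjo18}).

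\begin{lem}\label{lem:base}
If all K\"ahler test configurations satisfy $\DF\ge\sigma\JNA$, then they all satisfy $\MNA\ge\sigma\JNA$.
\end{lem}

\begin{proof}
Let $(\cX,\cB)$ be K\"ahler, write $\cX_0=\sum b_iF_i$, and let $d$ be a common multiple of the $b_i$. Pull $\cX$ back by the map $t\mapsto t^d$ of $\P^1$, normalize, and resolve the singularities equivariantly by blow-ups in the central fiber. We obtain a modification $\cY$ of $X\times\P^1$ and a map $g:\cY\to\cX$ of degree $d$.

Since $\cD$ is ample over $X\times\P^1$, the manifold $\cY$ also carries a relatively ample vertical divisor. It therefore underlies a K\"ahler test configuration $(\cY,\cB')$. Apply the hypothesis to $(1-\varepsilon)g^*\cB+\varepsilon\cB'$ and let $\varepsilon\to0$. This gives
$$
\DF(\cY,g^*\cB)\ge\sigma\JNA(\cY,g^*\cB)=\sigma d\,\JNA(\cX,\cB).
$$
The ramification index of $g$ is $d/b_i$ over a general point of $F_i$, and it is $d$ over the fiber at infinity. The ramification formula then yields $g_*K_{\cY/\P^1}=d\,(K_{\cX/\P^1}+\cX_0^{\red}-\cX_0)$ in cohomology. Hence $\DF(\cY,g^*\cB)=d\,\MNA(\cX,\cB)$.
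\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Theorem \ref{thm:known}(a) gives $(i)\Rightarrow(ii)$. Assume $(ii)$, with constant $\sigma$. By Theorem \ref{thm:known}(b), it suffices to show that $\MNA(\cX,\cB)\ge\sigma\JNA(\cX,\cB)$ for every big test configuration.

Positive products are continuous on the big cone, so we may assume that $\cD\ge\varepsilon\cX_0$ for some $\varepsilon>0$. The class $\cA+\varepsilon\{\cX_0\}$ is the pull-back of a K\"ahler class on $X\times\P^1$. By \eqref{eq:nk}, it contains a K\"ahler current with locally bounded potentials outside $\cX_0$. Adding $[\cD-\varepsilon\cX_0]$ and applying Theorem \ref{thm:dem}, we see that $\EnK(\cB)\subset\cX_0$.

Apply Theorem \ref{thmB} to $(\cX,\cB)$ with $G=\C^*$. We obtain equivariant modifications $p_k:\cX_k\to\cX$ that are isomorphisms away from $\cX_0$, and K\"ahler classes $\cB_k=p_k^*\cB-\{E_k\}$ with $E_k$ vertical. Up to the normalization of subsection \ref{ssec:K}, each $(\cX_k,\cB_k)$ is a K\"ahler test configuration. Since $K_{\cX_k/\P^1}=K_{\cX_k}+2p_k^*\cX_0$ in cohomology, parts $(ii)$ and $(iii)$ of Theorem \ref{thmB} give
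$$
\DF(\cX_k,\cB_k)\to\DF(\cX,\cB),\qquad\JNA(\cX_k,\cB_k)\to\JNA(\cX,\cB).
$$
The central fiber of $\cX_k$ is $p_k^*\cX_0$, and its reduction is at most $p_k^*\cX_0^{\red}$. Together with Lemma \ref{lem:base}, this yields
$$
\sigma\JNA(\cX_k,\cB_k)\le\MNA(\cX_k,\cB_k)\le\DF(\cX_k,\cB_k)-p_{k*}(\cB_k^n)\cdot(\cX_0-\cX_0^{\red}).
$$
Letting $k\to\infty$, we conclude that $\sigma\JNA(\cX,\cB)\le\MNA(\cX,\cB)$.
\end{proof}

\begin{rmk}
Theorem \ref{thm:orth} is used only in \eqref{eq:zero}. For Theorem \ref{thmA}, it is thus needed only for vertical divisors of big test configurations. As pointed out in \cite[Rem.~5.1]{Tru26b}, that case already follows from \cite{MPWN25,Vu23}.
\end{rmk}

\end{document}
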